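\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Def}{Definition}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\AC}{\mathcal{AC}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\diam}{diam}

\title{Arcs and curves in the free factor and splitting graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S$ be a compact surface with fundamental group $F_n$, $n\geq 3$. If $\partial S$ is connected, we prove that the arc and curve graph of $S$ is a quasi-isometrically embedded coarse Lipschitz retract of the free factor graph of $F_n$, with constants independent of $S$. For any number of boundary components, we prove that it is an isometrically embedded $1$-Lipschitz retract of the cyclic splitting graph.
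\end{abstract}

\section{Introduction}

Throughout, $S$ is a compact connected surface with non-empty boundary, orientable or not, and $\pi_1(S)$ is identified with the free group $F_n$ of rank $n\geq 3$. The basic example is the orientable surface $S_g^1$ of genus $g\geq 2$ with one boundary component. We write $Mod(S)$ for the group of isotopy classes of homeomorphisms of $S$. A \textit{coarse map} $f:X\to Y$ between graphs assigns to each vertex a non-empty set of vertices. It is \textit{$(K,C)$-Lipschitz} if $\diam(f(a)\cup f(b))\leq Kd_X(a,b)+C$ for all vertices $a,b$. It is a \textit{retraction} for $\psi:Y\to X$ if $f\circ\psi$ is a bounded distance from the identity. Forlini \cite{For15} proved that the arc and curve graph of $S_g^1$ is a coarse Lipschitz retract of the cyclic splitting graph, with an additive constant of order $g^2$. We will show that it is a retract of the free factor graph, with constants that do not depend on the surface. We will also remove the additive constant from Forlini's theorem.

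\subsection{Splitting and Factor Graphs}

By a \textit{splitting} we mean a minimal action of $F_n$, without inversions, on a simplicial tree with at least one edge, taken up to equivariant isomorphism. It is a \textit{$k$-edge splitting} if there are $k$ orbits of edges. It is \textit{free} if the edge groups are trivial, and \textit{cyclic} if they are trivial or infinite cyclic. Two distinct $1$-edge splittings are \textit{compatible} if they arise from a single $2$-edge splitting by collapsing one or the other orbit of edges.

Let $\mathcal T_n$ be the graph whose vertices are the $1$-edge splittings in which $F_n$ fixes no end, with edges joining compatible splittings. There is no condition on the edge groups, and we allow infinite distances. A cyclic splitting has no fixed end, since otherwise any two elements of $[F_n,F_n]$ would fix a common edge. The free splittings span the \textit{free splitting graph} $FS_n\subset\mathcal T_n$ \cite{HM13}, and the cyclic splittings span the \textit{cyclic splitting graph} $FZ_n$ \cite{Man14}. The cyclic splittings with root-closed edge groups span $FZ_n^{max}$ \cite{HW15}. The \textit{free factor graph} $FF_n$ has a vertex for each conjugacy class of non-trivial proper free factors, and an edge for each proper inclusion \cite{BF14}.

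An \textit{arc} is a properly embedded interval that does not cut off a disk. A \textit{curve} is an embedded circle that is neither null-homotopic nor boundary parallel. We identify the boundary of an embedded M\"obius band with its core. The \textit{arc and curve graph} $\AC(S)$ has the isotopy classes of arcs and curves as vertices, with edges given by disjointness, and $d$ denotes its metric. The arcs span $\mathcal A(S)$ and the curves span $\mathcal C(S)$. If $S$ is orientable and is not a four-holed sphere, then the inclusion $\mathcal C(S)\to\AC(S)$ is a quasi-isometry with constants independent of $S$ \cite[Lemma 2.2]{MM00}.

\begin{Def}
The map $\psi:\AC(S)\to FZ_n$ sends $x$ to the tree dual to the lifts of $x$ to the universal cover. If $x$ is one-sided, we use the boundary of its regular neighborhood instead.
\end{Def}

Arcs go to $FS_n$ and two-sided curves go to $FZ_n^{max}$. Adjacent vertices go to compatible splittings, as one sees from the tree dual to their union.

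\begin{Def}
The coarse map $\psi_F:\AC(S)\to FF_n$ sends a curve to the smallest free factor containing it. It sends an arc $x$ to the one or two conjugacy classes of vertex groups of $\psi(x)$.
\end{Def}

The factor assigned to a curve is proper, because every curve is disjoint from an arc (Lemma \ref{surgery}).

Hamenst\"adt and Hensel \cite{HH15} constructed a $1$-Lipschitz retraction of $FS_{2g}$ onto $\mathcal A(S_g^1)$, using an auxiliary arc system. Bowditch and Iezzi \cite{BI18} gave an equivariant retraction of $FS_n$ onto $\mathcal A(S)$ for every orientable $S$, under which a splitting goes to a set of diameter at most $7$. Independently, Forlini \cite{For15} treated $S_g^1$ and included curves: he obtained $(1,C)$-Lipschitz retractions of $FZ_{2g}$ and $FZ^{max}_{2g}$ onto $\AC(S_g^1)$ with $C=21504(6g-3)^2$. For the free factor graph, the closest result we know is that convex cocompact subgroups of $Mod(S_g^1)$ have quasi-isometrically embedded orbits in $FF_{2g}$ \cite{HH18}. Our main theorem applies to the whole of $\AC(S)$.

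\begin{customthm}{A}
If $\partial S$ is connected, then $\psi_F$ has a $Mod(S)$-equivariant $(\frac72,10)$-Lipschitz retraction $\phi_F:FF_n\to\AC(S)$. Moreover, for $A\in\psi_F(x)$ and $A'\in\psi_F(x')$,
\[
\tfrac27\big(d(x,x')-12\big)\leq d_{FF_n}(A,A')\leq 4d(x,x')+4 .
\]
\end{customthm}

In particular, the curve graph of $S_g^1$ embeds quasi-isometrically in $FF_{2g}$, uniformly in $g$. The natural map $FZ_n\to FF_n$ is coarsely Lipschitz but is not a quasi-isometry \cite{Man14,Hor16}. So Theorem A implies that $\psi$ is a quasi-isometric embedding, but is not a formal consequence of that fact.

If the boundary is disconnected, one has to work relative to all but one of its components. Let $B_0,\dots,B_m$ be the components, and let $\mathcal F$ be the free factor system formed by the fundamental groups of $B_1,\dots,B_m$. The \textit{relative free factor graph} $FF(F_n;\mathcal F)$ has as vertices the $1$-edge free splittings in which $\mathcal F$ is elliptic. Two of them are adjacent if they are compatible, or if they share an elliptic element that is not conjugate into $\mathcal F$. This is the model of Guirardel and Horbez \cite{GH22}, restricted to $1$-edge splittings, which does not change its quasi-isometry type.

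\begin{customthm}{B}
If $\partial S$ is disconnected, then $\psi_F(\mathcal C(S))$ is bounded in $FF_n$. If in addition $S$ is orientable and is not a four-holed sphere, then $\mathcal C(S)$ is a quasi-isometrically embedded coarse Lipschitz retract of $FF(F_n;\mathcal F)$, with constants independent of $S$.
\end{customthm}

The last two theorems hold for every $S$.

\begin{customthm}{C}
There is a $1$-Lipschitz map $\rho:\mathcal T_n\to\AC(S)$ with $\rho\circ\psi=id$. In particular, $\psi$ is an isometric embedding of $\AC(S)$ into $\mathcal T_n$, into $FZ_n$, and, if $S$ is orientable, into $FZ_n^{max}$.
\end{customthm}

\begin{customthm}{D}
There is a $Mod(S)$-equivariant $(1,3)$-Lipschitz coarse map $\phi:FZ_n\to\AC(S)$ with $\phi(\psi(x))=\{x\}$ for all $x$. It restricts to a $(1,3)$-Lipschitz coarse map $FS_n\to\mathcal A(S)$.
\end{customthm}

The constants in Theorem C are optimal. For $S_g^1$ with $g\geq3$, the multiplicative constant $\frac72$ in Theorem A cannot be lowered below $\frac32$ (Proposition \ref{lower}), so the free factor graph has no $(1,C)$-Lipschitz retraction. The additive constant $3$ in Theorem D cannot be lowered to $0$ (Proposition \ref{rotation}). We do not determine the best values of these two constants.

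Section 2 contains two lemmas about arcs and curves, and Section 3 contains the main estimates for free splittings. We prove Theorems A and B in Section 4, and Theorems C and D in Section 5.

\subsection{Retraction}

Let $\tilde S$ be the universal cover of $S$, and call the components of $\partial\tilde S$ \textit{boundary lines}. Let $\Lambda\subset S$ be a compact properly embedded $1$-manifold with no null-homotopic circles. We write $\tilde\Lambda$ for its preimage in $\tilde S$, and $T_\Lambda$ for the tree dual to $\tilde\Lambda$. The following terminology is borrowed from Dunwoody \cite{Dun85}.

\begin{Def}
A pattern for a splitting $T$ is such a $\Lambda$ together with an equivariant map $T_\Lambda\to T$ taking vertices to vertices and edges to edges. Thus the components of $\tilde\Lambda$ are labeled by edges of $T$, and the complementary regions by vertices. Each boundary line traces an edge path in $T$. The pattern is tight if none of these paths backtracks.
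\end{Def}

\begin{Def}
For a splitting $T$, let $\phi(T)$ be the set of arcs and curves that occur as components of tight patterns for $T$. For a vertex $A$ of $FF_n$, let $\phi_F(A)$ be the union of the sets $\phi(T)$ over the $1$-edge free splittings $T$ in which $A$ is elliptic.
\end{Def}

No choices are involved, so $\phi$ and $\phi_F$ are $Mod(S)$-equivariant. The preimages used in \cite{For15} and \cite{BI18} are tight patterns once trivial circles are discarded. Hence the bound in Theorem D applies to the retractions of those papers.

The proof of Theorem A is a count. A tight pattern for a free splitting $T$ has $N$ arcs, where $2N$ is the translation length of the boundary. There is no bound on $N$, but $N$ also controls the cancellation in the map $T_\Lambda\to T$. It follows that a subloop of the closed geodesic of an elliptic element has translation length less than $2N$. In a suitable tight pattern, one of the $N$ arcs therefore crosses the subloop at most once. The subloop does not depend on $T$, so this locates $\phi(T)$ for all splittings in which the element is elliptic.

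\section{Arcs and Curves}

We fix a complete hyperbolic metric of finite area on the interior of $S$, with universal cover $\mathbb H^2$. Boundary lines then correspond to parabolic points of $\partial\mathbb H^2$, and arcs are represented by geodesics between cusps. We use the standard facts that geodesic representatives minimize intersection, that homotopic arcs or curves are isotopic, and that a curve which is a proper power bounds a M\"obius band \cite{Eps66}.

\subsection{Finding Disjoint Arcs}

\begin{Lemma}\label{surgery}
\begin{enumerate}
\item If an arc $c$ crosses an arc or curve $x$ at most once, then $d(c,x)\leq2$.
\item Given a component $B$ of $\partial S$ and one or two disjoint curves, there is an arc with both ends on $B$ that is disjoint from the curves.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), suppose that there is one crossing. A regular neighborhood $U$ of $c\cup x$ is a disk, an annulus or a M\"obius band, and its frontier consists of properly embedded intervals. A disk cut off by one of these intervals cannot contain $c$, so it is a complementary component of $U$. If every interval cut off a disk, then $S$ would be homeomorphic to $U$. Hence one of them is an arc, and it is disjoint from $c\cup x$.

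For (2), let $U$ be a regular neighborhood of the curves. Join $B$ to a component $\delta$ of $\partial U$ by an embedded path outside $U$. Follow this path, go once around $\delta$, and return parallel to the path. The result is an arc because $\delta$ is neither null-homotopic nor boundary parallel.
\end{proof}

\subsection{Subloops of a Geodesic}

An element $a\in F_n$ is \textit{non-peripheral} if it is not conjugate into the fundamental group of a boundary component. It then has an axis $L_a\subset\mathbb H^2$, and we put
\[
G_a=\{g\in F_n : gL_a\cap L_a\neq\emptyset\}.
\]
This set is closed under inverses.

\begin{Lemma}\label{subloop}
For each non-peripheral $a$ there is a vertex $x(a)$ of $\AC(S)$ satisfying one of the following.
\begin{enumerate}
\item $x(a)$ is a curve, and an element of $G_a$ represents a non-zero power of it.
\item $x(a)$ is an arc joining distinct boundary components $B,B'$. A regular neighborhood of $B\cup x(a)\cup B'$ is a pair of pants whose third boundary circle is represented by a product of two elements of $G_a$.
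\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\tilde\sigma:\mathbb R\to L_a$ be a unit speed parametrization, and let $\sigma$ be its projection to $S$. If $\sigma$ covers a simple closed geodesic, then (1) holds because $a\in G_a$. Assume that it does not.

Call an interval $[s,t]$ with $s<t$ a \textit{loop} if $\sigma(s)=\sigma(t)$. Every loop contains a minimal one. The ends of a minimal loop meet transversely, as $\sigma$ is not simple. The minimal loops thus form a discrete periodic family, and none contains another, so they can be listed with both endpoints strictly increasing. Let $[s_1,t_1]$ and $[s_2,t_2]$ be consecutive in this list. Then $\sigma$ is injective on the open interval $(s_1,t_2)$.

The embedded circle $\sigma([s_i,t_i])$ is represented by the element $g_i\neq1$ that takes $\tilde\sigma(s_i)$ to $\tilde\sigma(t_i)$, and $g_i\in G_a$. If either circle is a curve, then (1) holds. Otherwise each circle bounds an open once-punctured disk $D_i$. By Gauss--Bonnet, the angle of $D_i$ at its corner is less than $\pi$. Hence $\sigma$ lies outside $\overline{D_1}$ just after time $t_1$. By injectivity, $\sigma((t_1,t_2))$ misses $\partial D_1$, so it lies entirely outside $\overline{D_1}$. In the same way, $\sigma((s_1,s_2))$ lies outside $\overline{D_2}$. Therefore $\sigma([s_1,t_2])$ misses $D_1\cup D_2$. Neither disk meets the frontier of the other, so they are equal or disjoint. Since $\partial D_2\not\subset\overline{D_1}$, they are disjoint, and they contain different cusps.

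Put $u=\min(t_1,s_2)$. Let $x(a)$ run in $D_1$ from the cusp to $\sigma(u)$, then along $\sigma([u,s_2])$, and then in $D_2$ to the other cusp. This path is embedded. Its lift through $\tilde\sigma(u)$ joins the fixed points of $g_1$ and $g_2$, and these elements generate the two parabolic stabilizers. The third boundary circle of the pair of pants is thus represented by $g_1g_2$ or $g_1g_2^{-1}$, and (2) holds.
\end{proof}

\section{Free Splittings}

In this section we bound the diameter of $\phi(T)$ for a free splitting $T$ (Lemma \ref{disjoint}). We then show that $\phi(T)$ is close to $x(a)$ whenever $a$ is elliptic in $T$ (Proposition \ref{center}). The preliminaries are valid for arbitrary splittings.

\subsection{Preliminaries}

For $g\in F_n$, let $\ell_T(g)$ be the translation length of $g$ in $T$, and let $\Min_T(g)$ be its axis or its fixed subtree. A pattern meets a boundary component $B$ in at least $\ell_T(B)$ points, and it is tight exactly when equality holds for every $B$. In that case each boundary line traces the axis of its stabilizer, or stays at a vertex fixed by its stabilizer. We write $\ell_T(\partial S)$ for the sum of the $\ell_T(B)$.

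\begin{Prop}\label{basic}
Let $\Lambda$ be a tight pattern for a splitting $T$. Every interval in $\Lambda$ is an arc, and some component of $\Lambda$ is an arc or a curve. If $T$ is free, then $\Lambda$ consists of $N=\frac12\ell_T(\partial S)\geq1$ arcs. If $T=\psi(x)$, then every component of $\Lambda$ represents $x$.
\end{Prop}

\begin{proof}
An interval that cuts off a disk has a lift with both ends on one boundary line. That line would cross the same edge of $T$ twice, contrary to tightness. If $\Lambda$ consisted only of boundary parallel circles, then a complementary component would carry $\pi_1(S)$, and $F_n$ would fix a vertex of $T$. A circle of $\Lambda$ represents a non-trivial element of an edge group, so there are no circles when $T$ is free.

Let $T=\psi(x)$. If $x$ is a curve, then $\ell_T(\partial S)=0$. So $\Lambda$ consists of circles homotopic to powers of $x$, and these all represent $x$. If $x$ is an arc, then $x$ is itself a tight pattern, so $N=1$ and $\Lambda$ is a single arc. Take a lift $\tilde x$, and a component of $\tilde\Lambda$ labeled by the edge dual to $\tilde x$. This component joins two distinct boundary lines whose axes contain that edge. The only such lines are the two met by $\tilde x$, so $\Lambda$ is isotopic to $x$.
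\end{proof}

All of our patterns will come from one construction. Fix a triangulation of $S$, and let $\theta$ be an equivariant map from the vertices of the lifted triangulation to the vertices of $T$. On each edge $uw$, mark one point for each edge of $[\theta(u),\theta(w)]$, in order. The three segments coming from a triangle form a possibly degenerate tripod, so each label in the triangle appears on exactly two sides. Join the points with equal labels by disjoint normal arcs, do this equivariantly, and discard null-homotopic circles. The result is a pattern $\Lambda_\theta$ for $T$.

If $p:\hat T\to T$ collapses an invariant set of edges and $\theta$ takes values in $\hat T$, then, up to normal isotopy,
\begin{equation}\label{natural}
\Lambda_{p\circ\theta}\text{ is the part of }\Lambda_\theta\text{ labeled by the uncollapsed edges.}
\end{equation}
If $\Lambda_\theta$ is tight, then so is $\Lambda_{p\circ\theta}$, because $p$ takes a path that crosses no edge twice to another such path.

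Let $\beta$ be an embedded circle in the $1$-skeleton that is not null-homotopic. Choose a lift of $\beta$, a generator $b$ of its stabilizer, and a string of consecutive vertices on the lift containing one vertex from each orbit. We say that $\theta$ is \textit{straight on $\beta$} if it sends this string to a single vertex of $\Min_T(b)$. Then $\Lambda_\theta$ meets $\beta$ in at most $\ell_T(b)$ points. Since $F_n$ acts freely on $\tilde S$, we can make $\theta$ straight on any finite family of disjoint circles of this kind. Taking the components of $\partial S$ and one further circle, we obtain:

\begin{Prop}\label{adapted}
Let $\gamma$ be an embedded circle in the interior of $S$ that is not null-homotopic. Every splitting $T$ has a tight pattern that crosses $\gamma$ at most $\ell_T(\gamma)$ times. In particular $\phi(T)\neq\emptyset$, and $\phi(\psi(x))=\{x\}$. \qed
\end{Prop}

For free splittings, the next proposition is due to Bowditch and Iezzi \cite[Section 2]{BI18}.

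\begin{Prop}\label{extend}
Let $T$ and $T'$ be compatible $1$-edge splittings, and let $\Lambda$ be a tight pattern for $T$. Then $T'$ has a tight pattern disjoint from $\Lambda$.
\end{Prop}

\begin{proof}
Let $p:\hat T\to T$ and $p':\hat T\to T'$ be the two collapse maps. Since $T$ has no inversions, $\Lambda$ has a product neighborhood $\Lambda\times[-1,1]$. Triangulate $S$ so that these bands are subcomplexes, with no vertices in $\Lambda\times(-1,1)$ and with every edge that runs across a band meeting $\Lambda$ once.

We define $\theta$ equivariantly, sending the vertices in a region labeled $v$ into the subtree $p^{-1}(v)$. A band labeled $e$ determines an edge $\hat e$ of $\hat T$, and we send the vertices on each side of the band to the corresponding endpoint of $\hat e$. Next orient $\partial S$. On a boundary line that meets $\tilde\Lambda$, give each remaining vertex the same image as its predecessor. A boundary line that misses $\tilde\Lambda$ lies in a region labeled $v$, and its stabilizer preserves $p^{-1}(v)$. So we can make $\theta$ straight there with values in $p^{-1}(v)$. The other choices are arbitrary.

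A boundary line that meets $\tilde\Lambda$ now traces a path in $\hat T$ made of distinct edges $\hat e$, joined by geodesics in collapsed subtrees. This path does not backtrack, so $\Lambda_\theta$ is tight. We have $\Lambda_{p\circ\theta}=\Lambda$, and by \eqref{natural} the rest of $\Lambda_\theta$ is the tight pattern $\Lambda_{p'\circ\theta}$ for $T'$.
\end{proof}

\subsection{Comparing Tight Patterns}

Bowditch and Iezzi obtain their bound of $7$ from a lemma of Masur and Schleimer on disks in $I$-bundles \cite[Lemma 12.20]{MS13}; see also \cite{Li12}. We use an outermost arc argument of the same kind, carried out on the circle at infinity.

\begin{Lemma}\label{disjoint}
Let $\Lambda$ and $\Lambda'$ be tight patterns for a $1$-edge free splitting $T$. Up to isotopy, some arc of $\Lambda$ is disjoint from some arc of $\Lambda'$. Hence $\phi(T)$ has diameter at most $3$ in $\mathcal A(S)$.
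\end{Lemma}

\begin{proof}
Replace every arc by its geodesic, counting parallel arcs with multiplicity. For an arc $c$ of $\Lambda$, let $m(c)$ be the number of components of $\tilde\Lambda'$ crossing a fixed lift of $c$. This number is finite. Choose $c$ to minimize it, and suppose for a contradiction that $c$ crosses every arc of $\Lambda'$.

Fix an edge $e$ of $T$. Let $P$ be the set of parabolic points whose boundary lines trace a path through $e$. By tightness, each $p\in P$ is an endpoint of exactly one component $\lambda_p$ of $\tilde\Lambda$ labeled $e$, and of exactly one component $\lambda'_p$ of $\tilde\Lambda'$ labeled $e$. The other endpoints of these components also lie in $P$. The stabilizer of $e$ is trivial, so each arc has exactly one lift labeled $e$. Thus $P$ is finite and non-empty.

Consider the open intervals of $\partial\mathbb H^2$ cut off by those lifts of $c$ that cross some $\lambda'_p$. There are finitely many, and there is at least one. Let $I$ be minimal among them under inclusion, and let $\tilde c$ be the lift that cuts it off.

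We claim that if $r\in P\cap I$, then the other endpoint of $\lambda'_r$ lies outside $\overline I$. If not, take a lift of $c$ that crosses $\lambda'_r$. It has an endpoint in $I$ and does not cross $\tilde c$, so it cuts off an interval properly contained in $I$. This contradicts minimality.

Since $\tilde c$ crosses one of the $\lambda'_r$, there is a point $p\in P\cap I$. The geodesic $\lambda_p$ does not cross $\tilde c$, so its other endpoint $q$ lies in $\overline I$. Let $\mu$ be a component of $\tilde\Lambda'$ that crosses $\lambda_p$. One endpoint of $\mu$ lies in $I$, between $p$ and $q$. Suppose that the other lies in $\overline I$. Then some $r\in\{p,q\}$ lies strictly between the endpoints of $\mu$ in $\overline I$, so $r\in P\cap I$. By the claim, $\lambda'_r$ crosses $\mu$, which is impossible. Hence $\mu$ crosses $\tilde c$.

So every component of $\tilde\Lambda'$ that crosses $\lambda_p$ also crosses $\tilde c$. In addition, $\lambda'_p$ crosses $\tilde c$ but not $\lambda_p$. The arc covered by $\lambda_p$ therefore has a smaller value of $m$ than $c$, a contradiction.

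Finally, if $c\subset\Lambda$ and $c'\subset\Lambda'$ are disjoint, then any arcs $y\subset\Lambda$ and $y'\subset\Lambda'$ are joined by the path $y,c,c',y'$.
\end{proof}

\subsection{Elliptic Elements}

We need a form of Cooper's bounded cancellation lemma \cite{Coo87}. It is known that the constant is controlled by the volume of the domain \cite[Lemma 3.1]{BFH97}. We include a proof because the exact value matters here.

\begin{Lemma}\label{cancel}
Let $U$ be an $F_n$-tree with $N$ orbits of edges. Let $f:U\to T$ be an equivariant map to a free splitting that takes edges to edges. For any vertices $u,w$, the set $f([u,w])$ lies in the $(N-1)$-neighborhood of $[f(u),f(w)]$.
\end{Lemma}

\begin{proof}
We use induction on $N$. If $f$ is locally injective, then it takes geodesics to geodesics. Otherwise two adjacent edges $\epsilon,\epsilon'$ have the same image. They lie in different orbits, since $T$ has trivial edge groups, and so $N\geq2$. Fold $g\epsilon$ onto $g\epsilon'$ for every $g\in F_n$ \cite{Sta83,BF91}. This gives a tree $U'$ with $N-1$ orbits of edges, and a factorization $f=f'\circ q$ with $q:U\to U'$.

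Under $q$, an edge is identified with at most one other edge, which is adjacent to it. The only repeated edges in the path $q([u,w])$ therefore form disjoint backtracks of length two. Deleting them leaves a path with no repeated edge, which is $[q(u),q(w)]$. Thus $q([u,w])$ lies within $1$ of $[q(u),q(w)]$. By induction, $f'([q(u),q(w)])$ lies within $N-2$ of $[f(u),f(w)]$. Since $f'$ is $1$-Lipschitz, the lemma follows.
\end{proof}

\begin{Lemma}\label{displace}
Let $T$ be a $1$-edge free splitting with $\ell_T(\partial S)=2N$, and let $a$ be a non-peripheral element that fixes a vertex $v$ of $T$. Then $d_T(v,gv)\leq 2N-2$ for every $g\in G_a$.
\end{Lemma}

\begin{proof}
Take a tight pattern $\Lambda$ with its map $f:T_\Lambda\to T$. The tree $T_\Lambda$ has $N$ orbits of edges. Let $u$ be a vertex of $\Min_{T_\Lambda}(a)$. Then $u\in[a^{-1}u,au]$, so by Lemma \ref{cancel} the vertex $f(u)$ lies within $N-1$ of $[a^{-1}f(u),af(u)]$. Neither $a$ nor $a^2$ fixes an edge of $T$. Hence the segments from $v$ to $a^{-1}f(u)$, to $f(u)$ and to $af(u)$ pairwise meet only at $v$. It follows that
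\begin{equation}\label{radius}
d_T(v,f(u))\leq N-1\quad\text{for every vertex }u\in\Min_{T_\Lambda}(a).
\end{equation}

Now replace the arcs of $\Lambda$ by geodesics. The tree dual to their lifts becomes $T_\Lambda$ after subdividing to account for parallel arcs. Each complementary region in $\mathbb H^2$ is thus a vertex of $T_\Lambda$. The axis $L_a$ crosses each lift at most once, so all the regions that it meets belong to $\Min_{T_\Lambda}(a)$. If $g\in G_a$, then $L_a$ and $gL_a$ meet a common region $u$. Applying \eqref{radius} to $u$ and to $g^{-1}u$ shows that $f(u)$ lies within $N-1$ of both $v$ and $gv$.
\end{proof}

\begin{Prop}\label{center}
Let $a$ be non-peripheral, and let $T$ be a $1$-edge free splitting in which $a$ is elliptic. Then some arc $c\in\phi(T)$ satisfies $d(c,x(a))\leq2$. Consequently $\phi(T)$ lies in the ball of radius $5$ about $x(a)$. If $a'$ is also non-peripheral and elliptic in $T$, then $d(x(a),x(a'))\leq7$.
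\end{Prop}

\begin{proof}
Let $\ell_T(\partial S)=2N$ and $x=x(a)$. By Lemma \ref{surgery}, the first assertion will follow once we find $c\in\phi(T)$ that crosses $x$ at most once. The other two then follow from Lemma \ref{disjoint}.

In case (1) of Lemma \ref{subloop}, Lemma \ref{displace} gives $\ell_T(x)\leq2N-2$. By Proposition \ref{adapted}, there is a tight pattern whose $N$ arcs cross $x$ fewer than $2N$ times in total. One of these arcs crosses $x$ at most once.

In case (2), let $Q$ be the pair of pants and let $\gamma$ be its third boundary circle. Lemma \ref{displace} and the triangle inequality give $\ell_T(\gamma)\leq4N-4$. The same count gives an arc $c\in\phi(T)$ that crosses $\gamma$ at most three times. Put $c$ in minimal position with $\gamma$. Then $c\cap Q$ consists of disjoint essential arcs of $Q$, and at most one of them has both ends on $\gamma$. In a pair of pants, $x$ crosses an arc with both ends on $\gamma$ once, and is disjoint from arcs of the other five isotopy types. So $c$ crosses $x$ at most once after an isotopy.
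\end{proof}

Suppose that $\partial S$ is connected and that $a$ lies in a proper free factor. Lemma \ref{displace} then shows that no subloop of the geodesic of $a$ is peripheral, since its translation length is less than $\ell_T(\partial S)$. So any embedded subloop can serve as $x(a)$. This gives a concrete description of $\phi_F$, up to bounded error.

\section{Free Factors}

\subsection{Proof of Main Result}

We first record the elementary half of Theorem A. For an arc $x$, let $E(x)$ be the set of vertices of $FF_n$ that are elliptic in $\psi(x)$. For a curve $x$, let $E(x)=\psi_F(x)$.

\begin{Prop}\label{upper}
For any $S$, each $E(x)$ has diameter at most $4$, and $\psi_F$ is $(4,4)$-Lipschitz.
\end{Prop}

\begin{proof}
Let $x$ be an arc and let $A,A'\in E(x)$. If $A$ and $A'$ are conjugate into the same vertex group, then their distance is at most $2$. Otherwise we may assume that they lie in the two factors of a free product decomposition of $F_n$. For basis elements $a\in A$ and $a'\in A'$, the sequence $A,\langle a\rangle,\langle a,a'\rangle,\langle a'\rangle,A'$ is a path of length at most $4$, because $n\geq3$.

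Let $x$ and $y$ be adjacent. If $x$ is a curve and $y$ is an arc, then $E(x)\subset E(y)$. If both are arcs, then cutting along them gives a surface of Euler characteristic $3-n\leq0$. Some component is not a disk, and its fundamental group lies in $E(x)\cap E(y)$. If both are curves, then $E(x)\cup E(y)\subset E(z)$ for an arc $z$, by Lemma \ref{surgery}. So we can follow a path of length $k$ in $\AC(S)$ at a cost of at most $4$ for each arc, and at most $4$ for each edge between two curves. There are at most $k+1$ of these in total.
\end{proof}

\begin{customthm}{A}
If $\partial S$ is connected, then $\psi_F$ has a $Mod(S)$-equivariant $(\frac72,10)$-Lipschitz retraction $\phi_F:FF_n\to\AC(S)$. Moreover, for $A\in\psi_F(x)$ and $A'\in\psi_F(x')$,
\[
\tfrac27\big(d(x,x')-12\big)\leq d_{FF_n}(A,A')\leq 4d(x,x')+4 .
\]
\end{customthm}

\begin{proof}
A proper free factor $A$ is elliptic in some $1$-edge free splitting $T$, so $\phi_F(A)$ is non-empty. Since $\partial S$ is connected and $\ell_T(\partial S)>0$, every non-trivial element of $A$ is non-peripheral. Choose one such element $a$ and put $x_A=x(a)$. By Proposition \ref{center}, $\phi_F(A)$ lies in the ball of radius $5$ about $x_A$, and so it has diameter at most $10$. If $A$ and $A'$ are conjugate into a common proper free factor, then the same proposition gives $d(x_A,x_{A'})\leq7$.

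Let $A_0,\dots,A_k$ be a geodesic in $FF_n$. The inclusions along it alternate in direction. Let $H_0,\dots,H_j$ be, in order, those $A_i$ that are conjugate into their neighbors on the geodesic. These are every second vertex, so $j\leq k/2$. Consecutive $H_i$ are conjugate into a common proper free factor, and hence $d(x_{H_0},x_{H_j})\leq 7j$. Since $H_0$ is conjugate into $A_0$, we have $\phi_F(A_0)\subset\phi_F(H_0)$. Likewise $\phi_F(A_k)\subset\phi_F(H_j)$. Therefore
\[
\diam(\phi_F(A_0)\cup\phi_F(A_k))\leq 5+7j+5\leq\tfrac72k+10 .
\]

Now let $A\in\psi_F(x)$. Put $y=x$ if $x$ is an arc, and otherwise let $y$ be an arc disjoint from $x$. Then $A$ is elliptic in $\psi(y)$, so $y\in\phi_F(A)$ by Proposition \ref{adapted}. Thus $\phi_F(A)$ comes within $1$ of $x$. This shows that $\phi_F$ is a retraction, and that $d(x,x')\leq\frac72d_{FF_n}(A,A')+12$. The upper bound is Proposition \ref{upper}.
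\end{proof}

\subsection{The Multiplicative Constant}

The next proposition forces $K\geq\frac32$ for any $(K,C)$-Lipschitz retraction for $\psi_F$. The method of extending geodesics by means of subsurface projections is that of \cite{IJK14}.

\begin{Prop}\label{lower}
Let $S=S_g^1$ with $g\geq3$. There are non-separating curves $\gamma_0,\gamma_1,\dots$ such that $d(\gamma_0,\gamma_k)\geq3k$ and $d_{FF_{2g}}(\psi_F(\gamma_0),\psi_F(\gamma_k))\leq2k$ for all $k$.
\end{Prop}

\begin{proof}
The closed orientable surface of genus $g\geq3$ contains two curves $\alpha,\beta$ in minimal position whose complement is a single disk \cite{AH15}. Remove a smaller disk from that disk to obtain $S$. The complement of $\alpha\cup\beta$ is then a collar of $\partial S$, so $d(\alpha,\beta)\geq3$ and $S$ deformation retracts to $\alpha\cup\beta$. Pull the two circles apart by inserting an edge at each crossing. In the resulting graph they are disjoint and embedded, and with one new edge they form a connected subgraph of rank $2$. So $\alpha$ and $\beta$ are primitive, hence non-separating, and their factors are at distance at most $2$ in $FF_{2g}$.

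Put $\gamma_0=\alpha$ and $\gamma_1=\beta$. We choose the remaining curves so that each pair $(\gamma_k,\gamma_{k+1})$ is the image of $(\alpha,\beta)$ under a homeomorphism. This gives the bound in $FF_{2g}$.

Suppose that $d(\gamma_0,\gamma_k)\geq3k$, and let $Y$ be the surface obtained by cutting along $\gamma_k$. Every vertex of $\AC(S)$ other than $\gamma_k$ meets $Y$ in a non-empty collection of disjoint arcs or curves of $Y$. Adjacent vertices give disjoint collections. Take any candidate for $\gamma_{k+1}$, and apply a high power of a homeomorphism that is supported on $Y$ and is pseudo-Anosov there. Pseudo-Anosov maps have unbounded orbits in $\AC(Y)$ \cite{MM99,MM00}. So we can arrange that the collections given by $\gamma_0$ and $\gamma_{k+1}$ are more than $3k+3$ apart. A path from $\gamma_0$ to $\gamma_{k+1}$ that avoids $\gamma_k$ then has length at least $3k+3$. The same is true of a path through $\gamma_k$, since $d(\gamma_k,\gamma_{k+1})\geq3$.
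\end{proof}

\subsection{Disconnected Boundary}

\begin{customthm}{B}
If $\partial S$ is disconnected, then $\psi_F(\mathcal C(S))$ is bounded in $FF_n$. If in addition $S$ is orientable and is not a four-holed sphere, then $\mathcal C(S)$ is a quasi-isometrically embedded coarse Lipschitz retract of $FF(F_n;\mathcal F)$, with constants independent of $S$.
\end{customthm}

\begin{proof}
For a curve $\gamma$, let $\psi_{\mathcal F}(\gamma)$ be the set of splittings $\psi(y)$, where $y$ is an arc that is disjoint from $\gamma$ and has both ends on $B_0$. By Lemma \ref{surgery}, this is a non-empty set of vertices of $FF(F_n;\mathcal F)$. For such a $y$, the free factors $\psi_F(\gamma)$ and $\pi_1(B_1)$ both lie in $E(y)$. They are therefore at distance at most $4$, which proves the first assertion.

The splittings in $\psi_{\mathcal F}(\gamma)$ share the elliptic element $\gamma$, so this set has diameter at most $1$. By Lemma \ref{surgery}, the sets assigned to disjoint curves intersect. Hence $\psi_{\mathcal F}$ is $(1,1)$-Lipschitz on $\mathcal C(S)$.

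Let $T$ and $T'$ be adjacent in $FF(F_n;\mathcal F)$, and let $c\in\phi(T)$. We claim that $\phi(T')$ comes within $7$ of $c$. If the splittings are compatible, this follows from Proposition \ref{extend}. Otherwise they share an elliptic element $a$ that is not conjugate into $\mathcal F$. Since $\ell_T(B_0)=\ell_T(\partial S)>0$, the element $a$ is non-peripheral. Proposition \ref{center} gives $d(c,x(a))\leq5$, and an arc of $\phi(T')$ within $2$ of $x(a)$. This proves the claim.

With Lemma \ref{disjoint}, the claim shows that $\phi:FF(F_n;\mathcal F)\to\AC(S)$ is $(7,3)$-Lipschitz. Also $\phi(\psi_{\mathcal F}(\gamma))$ consists of arcs disjoint from $\gamma$. Composing $\phi$ with a quasi-inverse of the inclusion $\mathcal C(S)\to\AC(S)$ gives a Lipschitz retraction for $\psi_{\mathcal F}$, which is therefore a quasi-isometric embedding.
\end{proof}

\section{Cyclic Splittings}

To prove Theorem C, we select one tight pattern for each splitting, in a way that commutes with collapse maps. As in \cite{HH15}, the selection depends on auxiliary choices. Theorem D will be reduced to the case of free splittings.

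\subsection{Preliminaries}

\begin{Lemma}\label{basepoint}
Let $b\in F_n$. In each splitting $T$ with no fixed end, one can choose a vertex $o_T(b)\in\Min_T(b)$ so that every collapse map $p:\hat T\to T$ between such splittings takes $o_{\hat T}(b)$ to $o_T(b)$.
\end{Lemma}

\begin{proof}
Fix an enumeration $g_1=b,g_2,g_3,\dots$ of $F_n$. No edge of $T$ lies in every $\Min_T(g_k)$. Otherwise the intersection of these sets would be a non-empty invariant subtree, hence all of $T$, and $T$ would be a line on which $F_n$ acts by translations. For an edge $e$, let $k(e)$ be the least $k$ with $e\not\subset\Min_T(g_k)$, and direct $e$ toward $\Min_T(g_{k(e)})$.

No two edges point away from each other. Indeed, suppose that $e$ and $e'$ do, with $k(e)\leq k(e')$. Then $\Min_T(g_{k(e)})$ lies on the side of $e$ away from $e'$. This forces $k(e')=k(e)$, and so $e'$ points toward $e$.

There is also no ray all of whose edges point toward its end. Given a ray, its end is not fixed, so there is a least $k$ for which $\Min_T(g_k)$ contains no subray. An edge far enough along the ray lies in $\Min_T(g_j)$ for all $j<k$, and has $\Min_T(g_k)$ behind it. Such an edge points backward.

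Following the directed edges therefore leads to a vertex with no outgoing edge, and all edges point toward this vertex. Call it $o_T(b)$. Every edge outside $\Min_T(b)$ points toward $\Min_T(b)$, so $o_T(b)\in\Min_T(b)$.

Finally, an edge $e$ lies in $\Min_T(g)$ if and only if either $ge=e$, or $e$ and $ge$ are coherently oriented for an invariant orientation of $T$. In the remaining case, $\Min_T(g)$ lies on the same side of $e$ as $ge$. A collapse map preserves these conditions for uncollapsed edges. So $p$ preserves the directions of those edges, and every edge of $T$ points toward $p(o_{\hat T}(b))$.
\end{proof}

We will also use the theorems of Shenitzer \cite{She55} and Swarup \cite{Swa86}; see \cite{HW15}. They say that a $1$-edge splitting of $F_n$ with infinite cyclic edge group has one of two forms:
\begin{itemize}
\item an amalgam $A*_{\langle y\rangle}(\langle y\rangle*A')$, where $F_n=A*A'$ and $y\in A$;
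\item an HNN extension $(A*\langle tyt^{-1}\rangle)*_{\langle y\rangle}$, where $F_n=A*\langle t\rangle$ and $y\in A$.
\end{itemize}
In either case we can blow up the free product in the vertex group to an edge. Thus every such splitting is compatible with a $1$-edge free splitting.

\subsection{Proofs of Theorems C \& D}

\begin{customthm}{C}
There is a $1$-Lipschitz map $\rho:\mathcal T_n\to\AC(S)$ with $\rho\circ\psi=id$. In particular, $\psi$ is an isometric embedding of $\AC(S)$ into $\mathcal T_n$, into $FZ_n$, and, if $S$ is orientable, into $FZ_n^{max}$.
\end{customthm}

\begin{proof}
Fix a triangulation of $S$ and a lift of each interior vertex. For each boundary component, fix a boundary line, a generator $b$ of its stabilizer, and a string of vertices as in Section 3.1. Let $T$ be a splitting with no fixed end. Define $\theta_T$ by sending each string to the corresponding vertex $o_T(b)$, sending each chosen interior vertex to $o_T(1)$, and extending equivariantly. Then $\theta_T$ is straight on every boundary component, so $\Lambda(T)=\Lambda_{\theta_T}$ is tight. For a vertex $T$ of $\mathcal T_n$, let $\rho(T)$ be any arc or curve of $\Lambda(T)$. By Proposition \ref{basic}, there is one, and $\rho(\psi(x))=x$.

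Let $T$ and $T'$ be adjacent, with collapse maps $p:\hat T\to T$ and $p':\hat T\to T'$. An end of $\hat T$ determines an end or a vertex of $T$, so $\hat T$ has no fixed end. Lemma \ref{basepoint} gives $\theta_T=p\circ\theta_{\hat T}$ and $\theta_{T'}=p'\circ\theta_{\hat T}$. By \eqref{natural}, $\Lambda(T)$ and $\Lambda(T')$ are isotopic to complementary parts of $\Lambda(\hat T)$. Hence $d(\rho(T),\rho(T'))\leq1$.

The map $\psi$ takes edges to edges. Since it has a $1$-Lipschitz left inverse, it is an isometric embedding into any subgraph of $\mathcal T_n$ that contains its image.
\end{proof}

\begin{customthm}{D}
There is a $Mod(S)$-equivariant $(1,3)$-Lipschitz coarse map $\phi:FZ_n\to\AC(S)$ with $\phi(\psi(x))=\{x\}$ for all $x$. It restricts to a $(1,3)$-Lipschitz coarse map $FS_n\to\mathcal A(S)$.
\end{customthm}

\begin{proof}
We first show that $\diam\phi(T)\leq3$ for every vertex $T$ of $FZ_n$. If $T$ is free, this is Lemma \ref{disjoint}. Otherwise, let $T_0$ be a $1$-edge free splitting compatible with $T$. Let $y,y'\in\phi(T)$ come from tight patterns $\Lambda,\Lambda'$. By Proposition \ref{extend}, $T_0$ has tight patterns $\Lambda_0$ and $\Lambda_0'$ that are disjoint from $\Lambda$ and $\Lambda'$ respectively. Lemma \ref{disjoint} gives disjoint arcs $c\subset\Lambda_0$ and $c'\subset\Lambda_0'$. Then $y,c,c',y'$ is a path of length at most $3$.

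We now argue as in \cite{BI18}. Let $T_0,\dots,T_k$ be a path in $FZ_n$, and let $y_0\in\phi(T_0)$. Applying Proposition \ref{extend} $k$ times, we find $y_i\in\phi(T_i)$ with $d(y_{i-1},y_i)\leq1$. So every vertex of $\phi(T_k)$ is within $k+3$ of $y_0$. If the path lies in $FS_n$, then all the vertices used are arcs. The equality $\phi(\psi(x))=\{x\}$ is part of Proposition \ref{adapted}.
\end{proof}

The conclusions of Theorems C and D cannot be achieved by a single map.

\begin{Prop}\label{rotation}
There is no $Mod(S_g^1)$-equivariant map from the vertices of $FS_{2g}$ to the vertices of $\AC(S_g^1)$.
\end{Prop}

\begin{proof}
Construct $S_g^1$ by gluing opposite sides of a regular $4g$-gon and removing a disk about the resulting vertex. Let $h$ be the rotation through $2\pi/4g$. The loops through the center and the midpoints of opposite sides form a basis $y_1,\dots,y_{2g}$, with $h(y_i)=y_{i+1}$ for $i<2g$ and $h(y_{2g})=y_1^{-1}$. So $h$ fixes the splitting $\langle y_1,y_3,\dots\rangle*\langle y_2,y_4,\dots\rangle$, exchanging its factors.

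It remains to see that $h$ fixes no vertex of $\AC(S_g^1)$. In an $h$-invariant hyperbolic metric, a fixed vertex would have an invariant geodesic representative. There is no invariant arc, because $h$ rotates the cusp with order $4g>2$. An invariant simple closed geodesic would project either to a simple closed geodesic in the quotient orbifold, or to a segment joining two cone points of order $2$. The quotient is a punctured disk with two cone points, of orders $2$ and $4g$, so neither exists.
\end{proof}

\end{document}
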